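# Spatial coherence and critical spot size of an impulsively pumped polariton condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Organic polariton condensates are coherent across small pump spots, but their phase fluctuates from shot to shot in large ones. In this work, we obtain this crossover exactly in the weak-noise limit of the nonlinear stochastic Gross–Pitaevskii equation with a depleting reservoir. For a Gaussian pump, we derive the time-integrated coherence $g^{(1)}(\mathbf r,-\mathbf r)$, the vortex density, and a critical spot size proportional to $\ln(1/\eta)$, where $\eta$ is the noise strength. In this limit, the vortices are inherited from amplified noise. For a fixed spot with arbitrary pump shape and disorder, we show that the shot-to-shot variance scales as $\eta^\theta$, where $\theta$ depends only on the two largest linear growth rates. Furthermore, we prove that the modulation instability of a uniform pulse has a finite gain, with a ceiling that is independent of pump power.

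---

Organic microcavities support polariton condensation at room temperature, usually under pulses much shorter than the exciton lifetime. Each pulse creates a reservoir, from which a condensate grows out of spontaneous emission, exhausts its gain and disappears. The coherence recorded by a camera is therefore a property of a transient. Criteria derived for continuous pumping [1,2] do not determine it.

Daskalakis, Maier and Kéna-Cohen [3] found that a small Gaussian spot in a disordered oligofluorene cavity gives a single coherent condensate. Larger spots gave random phase gradients and vortices. They suggested a modulation instability or a Kibble–Zurek-like process [4,5] as the cause, and left the functional form of $g^{(1)}$ open. Bobrovska *et al.* [6] reproduced single-shot patterns numerically. They noted that outward flow selects one condensate during the linear stage, and attributed fragmentation to an instantaneous Bogoliubov growth time becoming comparable to the emission time. More recently, vortex counts have been fitted to Kibble–Zurek scaling [7], and the build-up of coherence has been measured and simulated [8]. To our knowledge, no previous work derives the coherence function, vortex density or limiting spot size from the nonlinear pulsed model.

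Here, we derive all three, and then treat disorder and the instability. We build on two established ideas: a decaying unstable state is a nonlinear function of Gaussian noise amplified at early times [9,10], and parabolic gain guides Gaussian modes [11]. The work is entirely analytical, and the proofs are given in the Supplementary Material (SM).

We measure time in units of the polariton lifetime $1/\gamma_c$, length in units of $\ell=(\hbar/2m^*\gamma_c)^{1/2}$, and densities in units of $\gamma_c/R$, where $R$ is the stimulated scattering coefficient. The condensate $\psi$ and reservoir $n$ obey

$$
d\psi=\Big[(D+i)\nabla^2-iV+\tfrac12(1-i\alpha)n-\tfrac12-\tfrac i2\beta|\psi|^2\Big]\psi\,dt+\sqrt{\eta n_0}\;q*dW,\qquad \partial_tn=-|\psi|^2n, \tag{1}
$$

with $\psi=0$ and $n=n_0(\mathbf r)$ just after the pump. The interactions are $\alpha=2g_R/\hbar R\ge0$ and $\beta=2g_C/\hbar R\ge0$, the disorder is $V$, and $\eta=2m^*R/\hbar$. The complex white noise $dW$ is smoothed by a normalized Gaussian $q$ of fixed width. The energy relaxation $D>0$, included as in Ref. [8], may be arbitrarily small.

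The parameters of Ref. [6] give $\ell=0.68\ \mu$m, $\alpha=4.7$, $\beta=2.8$ and $\eta=4\times10^{-7}$. We keep spontaneous emission at its undepleted rate and omit reservoir decay and annihilation. At twice threshold, these two losses would change $n$ by about 1% and 10% before the condensate appears.

Consider first a clean cavity with $n_0=p\,e^{-r^2/w^2}$ and $p>1$. Let $\lambda=(p-1)/2$ and $\omega=-\alpha p/2$. In the frame rotating at $\omega$, a uniform cavity emits the pulse $\Pi(t)$ defined by

$$
\dot\Pi=\big[\lambda+\tfrac12(1-i\alpha)(n-p)-\tfrac i2\beta|\Pi|^2\big]\Pi,\qquad \dot n=-|\Pi|^2n, \tag{2}
$$

with $\Pi\simeq e^{\lambda t}$ and $n\to p$ as $t\to-\infty$. Its temporal coherence is $g(\tau)=\int\Pi(t+\tau)\Pi^*(t)\,dt/\int|\Pi|^2dt$.

Our main result concerns the limit $\eta\to0$, $w\to\infty$ at a fixed value of

$$
s=\frac{\ln(1/\eta)}{(p-1)\,w}.
$$

Define the delay $T$ by $\eta e^{2\lambda T}=w$. Then, for every $S$, the solution of Eq. (1) satisfies

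$$
e^{-i\omega(T+t)}\,\psi(\sqrt w\,\mathbf y,T+t)\;\longrightarrow\;\frac{F(\mathbf y)}{|F(\mathbf y)|}\,\Pi\Big(t+\frac{\ln|F(\mathbf y)|}{\lambda}\Big) \tag{3}
$$

in distribution, uniformly in $\mathbf y$ and in $t\le S$. Here $F$ is a complex Gaussian field. Its normalized covariance has modulus $\exp(-|\mathbf r-\mathbf r'|^2/2\xi^2)$, where $\mathbf r=\sqrt w\,\mathbf y$ and

$$
\xi^2=\frac{w}{|c|^2}\big[c'\sinh(2\Omega's)+c''\sin(2\Omega''s)\big],\qquad
\Omega=\sqrt{2p(D+i)(1-i\alpha)},\qquad c=\frac{\Omega}{2(D+i)}. \tag{4}
$$

Primes on $c$ and $\Omega$ denote real and imaginary parts, and $\Omega'>0$. Equation (3) covers the rise, saturation and decay of the emission over distances of order $\sqrt w$, the size of the gain-guided mode. Every point emits the same pulse, with a phase and a delay set by $F$.

The retroreflector measurement of Ref. [3] follows directly. Letting $S\to\infty$ after the limit above, the shot average of the time-integrated complex fringe contrast is

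$$
g^{(1)}(\mathbf r,-\mathbf r)=\gamma(1-\gamma^2)\int_0^\infty\frac{\operatorname{Re}g(v/\lambda)\,dv}{(\cosh^2v-\gamma^2)^{3/2}},\qquad \gamma=e^{-2r^2/\xi^2}. \tag{5}
$$

The spatial coherence is thus fixed by $\xi$ and by the temporal coherence of the uniform pulse. Its tail is Gaussian, which supports the fitting function used in Ref. [3].

The map in Eq. (3) preserves zeros and winding numbers. The vortices are therefore the zeros of $F$. They are singly charged and have the uniform mean density

$$
n_v=\frac1{2\pi\xi^2}. \tag{6}
$$

In this limit, the question raised in Ref. [3] has a definite answer: the defects are remnants of the growth stage, and the instability adds none. Note that $\beta$ does not enter Eq. (6), and that $n_v$ is not a single power of $p-1$.

We define the critical size $w_c$ by equating $\xi$ to the radius $(w/c')^{1/2}$ of the fundamental mode. Since $\xi^2/w$ increases with $s$ and depends on $p$ only through $\sqrt p\,s$ and an overall factor shared with $1/c'$, this gives

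$$
w_c=C(\alpha,D)\,\frac{\sqrt p}{p-1}\,\ln\frac1\eta. \tag{7}
$$

Either a larger spot or a stronger pump crosses this boundary. For $\alpha=4.7$ and $D\to0$, the condition is $2\Omega's\approx5.3$, so that $C\approx1.2$. At $p=2$, the critical full width at half maximum is then about 28 $\mu$m. In Ref. [3], a $27\times25\ \mu$m spot was reproducible and a $97\times60\ \mu$m spot was not.

This comparison checks only the order of magnitude, because corrections need not be small at $\ln(1/\eta)\approx15$. In particular, the time-integrated intensity is flat in the limit (3). The density domains seen in Ref. [6] belong to these corrections.

Our second result applies to a fixed spot of any shape, with disorder of any strength. Let $\lambda_0>\lambda_1>0$ be the two largest growth rates of Eq. (1) linearized about $\psi=0$. We assume that the leading eigenvalue is simple and that those with real part $\lambda_1$ are semisimple.

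A single shot is described by $J(\mathbf r,\mathbf r')=\int\psi(\mathbf r)\psi^*(\mathbf r')\,dt$, which contains both the image and the interferogram. We stop the integral when the emitted energy reaches any chosen fraction, less than one, of that in the noiseless pulse. Let $J_*$ be the noiseless value and let $\|\cdot\|_2$ be the $L^2$ norm of the kernel. Except possibly for isolated values of the chosen fraction,

$$
\big\langle\|J-\langle J\rangle\|_2^2\big\rangle\asymp\eta^{\theta},\qquad
\mathbb P\big(\|J-J_*\|_2>d\big)\asymp\eta^{\theta/(1-\theta)},\qquad
\theta=1-\frac{\lambda_1}{\lambda_0}. \tag{8}
$$

The symbol $\asymp$ means that the ratio of the two sides stays between positive constants as $\eta\to0$. The second law holds for $\theta<2/3$ and every sufficiently small fixed $d$. For inversion-symmetric samples, the SM also gives the exact coefficient of $\eta^\theta$ in $1-g^{(1)}$.

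Related results are known for side modes of switched lasers [12] and for escape from finite-dimensional repelling equilibria [13]. Equation (8) holds for the spatially extended system with its reservoir, through the nonlinear stage. It shows that the instability can change only prefactors. Disorder enters the exponents only through the gain gap $\lambda_0-\lambda_1$. Two localized modes of almost equal gain, as may occur under a flat-top pump, give $\theta\approx0$.

Finally, we bound the instability itself. Take any uniform solution with density $\rho=|\psi|^2$. At any time before its peak, multiply the field by $1+\epsilon\cos\mathbf k\cdot\mathbf r$, with $\epsilon$ complex and infinitesimal. The relative modulation of the time-integrated image is then at most $2|\epsilon|\,\mathcal G$, where

$$
\mathcal G=2e^{\kappa\Theta}\le2\exp\Big[\pi\sqrt{\sqrt{1+\alpha^2}-1}\Big],\qquad
\kappa^2=\frac{\sqrt{1+\alpha^2}-1}{2},\qquad
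\Theta=\int\sqrt{n\rho}\,dt\le\pi\sqrt2. \tag{9}
$$

This holds for all $\mathbf k$, $p$, $\beta$ and $D$. The ceiling is about $10^3$ for $\alpha=4.7$, and we do not claim that it is attained.

For $\beta=D=0$, the quantity $\kappa\sqrt{n\rho}$ is exactly the largest instantaneous Bogoliubov rate. Its integral over the pulse is greatest as $p\to1$, because slower growth is compensated by a longer pulse. For a uniform condensate, comparing these two time scales therefore cannot produce an onset of fragmentation with increasing power. Equation (7) does produce one.

In conclusion, we find that the coherence of a pulsed polariton condensate at weak noise is set by the competition between linear modes before saturation. This gives explicit formulas for the coherence function, the vortex density and the critical spot size, together with exact fluctuation exponents in disorder. The size of the corrections at experimental noise levels remains open. Single-shot measurements of $w_c$ as a function of pump power would test Eq. (7).

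---

# Supplementary Material

### 1. Integral equation and basic estimates

We take $V$ bounded with two bounded derivatives, and $\sqrt{n_0}$ positive, smooth and rapidly decreasing with its derivatives. Solutions are global by the usual two-dimensional energy estimates, since $0\le n\le n_0$ and the cubic term conserves the norm. The letter $C$ denotes constants independent of $\eta$.

Extend $\psi$ by zero before the pump, and write $n=n_0e^{-m}$ with $m=\int_{-\infty}^t|\psi|^2dt'$. Equation (1) becomes

$$
\psi(t)=X(t)+\int^t e^{L(t-t')}N[\psi](t')\,dt', \tag{S1}
$$

$$
L=(D+i)\nabla^2-iV+\tfrac12(1-i\alpha)n_0-\tfrac12,\qquad
N[\psi]=\tfrac12(1-i\alpha)n_0(e^{-m}-1)\psi-\tfrac i2\beta|\psi|^2\psi,
$$

where $X$ is the Gaussian solution of the linear equation.

We use Sobolev norms $H^k$ with $k>1$, which are algebra norms and control the supremum. Let $h(t)$ be a positive sum of growing exponentials, bounded over the times considered. Suppose that $\|\psi\|,\|\tilde\psi\|\le Ch$ and $\|\psi-\tilde\psi\|\le\delta(t)$, with $\delta$ nondecreasing. Then $\|m\|\le Ch^2$ and $\|m-\tilde m\|\le Ch\delta$, so that

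$$
\|N[\psi]\|\le Ch^3,\qquad \|N[\psi]-N[\tilde\psi]\|\le Ch^2\delta. \tag{S2}
$$

If $\delta\le Ch$ is itself a growing exponential, the remainder in the first-order Taylor expansion of $N$ is at most $Ch\delta^2$.

For a spatially smooth Wiener process $Y$ with $Y(t_1)=0$, we also use

$$
\int_{t_1}^te^{L(t-t')}dY=Y(t)+\int_{t_1}^te^{L(t-t')}LY(t')\,dt'. \tag{S3}
$$

### 2. Linear stage for a large Gaussian spot

In Secs. 2 and 3, norms refer to $\mathbf y=\mathbf r/\sqrt w$, and $\|\cdot\|$ is the $H^{3/2}$ norm. With $\Lambda=\lambda+i\omega$, we have $e^{Lt}=e^{\Lambda t}e^{M_wt/w}$, where

$$
M_w=(D+i)\nabla_y^2-(1-i\alpha)U_w,\qquad U_w=\tfrac12pw\,(1-e^{-y^2/w}),\qquad U_\infty=\tfrac12py^2.
$$

Uniformly for $1\le w\le\infty$, we have $|\nabla U_w|^2\le CU_w$, and the second derivatives of $U_w$ are bounded. Because $D>0$, the numerical ranges of the $M_w$ lie in one sector of the left half-plane with opening less than $\pi$. The semigroups are therefore uniformly analytic on $L^2$. We need four facts, of which (ii)–(iv) hold uniformly for $\sigma$ in compact subsets of $(0,\infty)$.

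*(i) The norm of $e^{\sigma M_w}$ on $H^{3/2}$ is at most $Ce^{C\sigma}$.* Differentiate $\partial_\sigma f=M_wf$ up to $j=2$ times and pair with $\nabla^jf$. The terms containing $\nabla U_w$ are at most $C\|f\|_{H^2}\|U_w^{1/2}\nabla^jf\|_{L^2}$. They are absorbed by the damping term $-\|U_w^{1/2}\nabla^jf\|_{L^2}^2$, leaving $C\|f\|_{H^2}^2$. This gives the bound on $H^2$, and interpolation with $L^2$ gives (i).

*(ii) The operator $e^{\sigma M_w}$ is bounded from $L^2$ to $H^2$.* In $L^2$, integration by parts gives

$$
\operatorname{Re}\langle U_wf,-M_wf\rangle\ge\|U_wf\|^2_{L^2}-C\|f\|^2_{L^2},
$$

after the cross term is absorbed by $D\|U_w^{1/2}\nabla f\|^2_{L^2}$. Hence $\|U_wf\|_{L^2}+\|\nabla^2f\|_{L^2}\le C(\|M_wf\|_{L^2}+\|f\|_{L^2})$. Analyticity now gives (ii).

*(iii) On $L^2$, the norm of $e^{\sigma M_w}-e^{\sigma M_\infty}$ is at most $Cw^{-1/2}$.* Treating $y^2\le w$ and $y^2>w$ separately shows that

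$$
0\le U_\infty-U_w\le Cw^{-1/2}(1+U_w)^{1/2}(1+U_\infty).
$$

On a contour surrounding the sector, the resolvents $R_w$ have $R_w(1+U_w)^{1/2}$ bounded by the form estimate. The operator $(1+U_\infty)R_\infty$ is bounded by the inequality in (ii). The resolvent identity gives $R_w-R_\infty=O(w^{-1/2})$, and contour integration gives (iii). By (ii) and interpolation, the semigroups also converge in norm from $L^2$ to $H^{3/2}$.

*(iv) Let $Q_w$ be the noise operator $\sqrt{n_0}\,q*$ written in the variable $\mathbf y$. Then $e^{\sigma M_w}Q_w\to\sqrt p\,e^{\sigma M_\infty}$ in Hilbert–Schmidt norm.* The operators $Q_w$ are uniformly bounded, their adjoints tend strongly to $\sqrt p$, and their Hilbert–Schmidt norm is $O(w)$. Write $e^{\sigma M_w}=(K+\delta K)^3$, where $K=e^{\sigma M_\infty/3}$ is Hilbert–Schmidt and $\delta K=O(w^{-1/2})$ by (iii). The term $K^3Q_w$ converges to the stated limit. Terms containing both $K$ and $\delta K$ are $O(w^{-1/2})$. The last term, $\delta K^3Q_w$, is $O(w^{-3/2}\,w)$. This proves (iv).

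Rescaling the white noise and using $(\eta/w)^{1/2}=e^{-\lambda T}$, we obtain

$$
X(t)=e^{-\lambda T}\int_0^te^{\Lambda(t-t')}e^{M_w(t-t')/w}Q_w\,dW(t').
$$

Note that $T/w\to s$. By (iv) and the Itô isometry,

$$
e^{\lambda T-\Lambda T/2}X(T/2)\to\sqrt p\,e^{sM_\infty/2}Z
$$

in mean square in $L^2$. Here $Z=\int_0^\infty e^{-\Lambda t'}dW$ is a spatial white noise. The times $t'>T/4$ contribute only a power of $w$ times $e^{-\lambda T/4}$.

By (i) and Eq. (S3), with probability tending to one, the noise injected after $t_1=0$ or $t_1=T/2$ contributes at most $w^Ce^{\lambda(t-T-t_1)}$ to $\|X(t)\|$, for all $t\le T+S$. Use $t_1=0$ for $t\le3T/4$. For later times, use $t_1=T/2$ and propagate $X(T/2)$ with (ii) and (iii). After moving the time origin to $T$ and removing the phase $e^{i\omega T}$, we find

$$
\sup_{t\le S}e^{-\lambda t/2}\|X(t)-e^{\Lambda t}F\|\to0\quad\text{in probability},\qquad F=\sqrt p\,e^{sM_\infty}Z. \tag{S4}
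$$

### 3. Nonlinear stage

Iterating Eq. (2) near $t=-\infty$ gives $\Pi=e^{\lambda t}G(e^{2\lambda t})$, where $G$ is analytic on $[0,\infty)$, has no zeros, and satisfies $G(0)=1$. The field

$$
\psi_F=e^{\Lambda t}F\,G(|F|^2e^{2\lambda t})
$$

is $e^{i\omega t}$ times the right side of Eq. (3). It obeys $\|\psi_F\|\le C_Fe^{\lambda t}$ for $t\le S$. It solves Eq. (S1) with $X$, $L$ and $n_0$ replaced by $e^{\Lambda t}F$, $\Lambda$ and $p$.

Insert $\psi_F$ into the actual Eq. (S1). For bounded $t$, we have $e^{M_wt/w}\to1$ strongly, by (i) and the uniform bound on $M_wf$ for each test function $f$. Multiplication by $n_0$ also tends strongly to $p$. The integrands are dominated by $C_Fe^{\lambda(t-t')}e^{3\lambda t'}$. Together with Eq. (S4), this shows that the residual tends to zero in the weighted norm of Eq. (S4).

Let $\mathcal D(t)=\sup_{t'\le t}e^{-\lambda t'/2}\|\psi-\psi_F\|$. As long as $\mathcal D\le1$, Eq. (S2) with $h=e^{\lambda t/2}$ gives

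$$
\mathcal D(t)\le o(1)+C_F\int_{-\infty}^te^{\lambda t'/2}\,\mathcal D(t')\,dt'.
$$

Gronwall's inequality gives $\mathcal D(S)\to0$ in probability. This proves Eq. (3), and the weight justifies integration over $t\le S$.

### 4. Coherence function and vortex density

The Mehler kernel of $e^{sM_\infty}$ is proportional to

$$
\exp\big[-\tfrac12b_0(y_1^2+y_2^2)+b_1\,\mathbf y_1\cdot\mathbf y_2\big],\qquad b_0=c\coth\Omega s,\qquad b_1=c/\sinh\Omega s.
$$

A Gaussian integration gives

$$
\langle F(\mathbf y_1)F^*(\mathbf y_2)\rangle=f(y_1)f^*(y_2)\exp\Big[-\frac{|b_1|^2|\mathbf y_1-\mathbf y_2|^2}{4\operatorname{Re}b_0}\Big],
$$

where $f$ is a radial complex Gaussian. Thus $\xi^2/w=2\operatorname{Re}b_0/|b_1|^2$. The identity $2\cosh x\,\sinh x^*=\sinh2x'-i\sin2x''$ turns this into Eq. (4).

We have $c'\Omega'+c''\Omega''=2D|c|^2$ and $c'\Omega'-c''\Omega''=p$. Hence $c'\Omega'>|c''\Omega''|$, and $\xi^2/w$ increases strictly with $s$ from zero to infinity. Both $c$ and $\Omega$ are proportional to $\sqrt p$. The condition $c'\xi^2=w$ therefore fixes $\sqrt p\,s$ uniquely, which is Eq. (7).

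The field $F/f$ is stationary and isotropic. Its zeros are almost surely nondegenerate, and the Kac–Rice formula [14] gives their density as $\langle|\nabla_r(F/f)|^2\rangle/4\pi=1/2\pi\xi^2$. Now fix a bounded region and a time $t$. By uniform convergence, with probability tending to one, $\psi$ has no zero outside arbitrarily small discs around the zeros of $F$. On each disc it has the same winding number, $\pm1$, as $F$. This is the precise meaning of Eq. (6).

For the coherence, put $u=F(\mathbf y)/F(-\mathbf y)$. By Eq. (3), the single-shot contrast is $(u/|u|)\,g(\lambda^{-1}\ln|u|)$. It is bounded, so its mean converges. The two Gaussian variables have equal variances and real correlation $\gamma$, so $u$ has the density

$$
\frac{1-\gamma^2}{\pi\,(|u|^2-2\gamma\operatorname{Re}u+1)^2}.
$$

Set $u=e^{v+i\phi}$ and use

$$
\int_0^{2\pi}\frac{\cos\phi\,d\phi}{(\cosh v-\gamma\cos\phi)^2}=\frac{2\pi\gamma}{(\cosh^2v-\gamma^2)^{3/2}}.
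$$

With $g(-\tau)=g^*(\tau)$, this gives Eq. (5).

### 5. Fixed spot with disorder

Here $\|\cdot\|$ is the $H^2$ norm in $\mathbf r$. The operator $L$ generates an analytic semigroup and $n_0$ is a relatively compact perturbation, so the spectrum to the right of $-1/2$ is discrete.

Let $\Lambda_0$ be the leading eigenvalue and let $\Lambda_1,\dots,\Lambda_\nu$ be those with real part $\lambda_1$. Their right and left eigenvectors are $\varphi_j$ and $\chi_j$, normalized to be biorthogonal. Choose $\mu\in(0,\lambda_1)$ above the rest of the spectrum. Then

$$
X=\sqrt\eta\sum_{j=0}^\nu a_je^{\Lambda_jt}\varphi_j+\sqrt\eta\,X_r(t),\qquad
a_j=\int_0^\infty e^{-\Lambda_jt}\langle\chi_j,\sqrt{n_0}\,q*dW\rangle.
$$

The $a_j$ are jointly circular Gaussian. Their covariance is nondegenerate, because the functions $q*(\sqrt{n_0}\chi_j)$ are linearly independent.

The remainder $X_r$ consists of stationary tails of these integrals and of the other modes, which are controlled by Eq. (S3). Thus $\sup_te^{-\mu t}\|X_r\|$ is finite, and it has Gaussian tails by Fernique's theorem. Set $K=\ln(1/\eta)$. Outside an event of probability smaller than any power of $\eta$, this supremum and all $|a_j|$ are at most $K$.

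The noiseless pulse $\Psi$ and its linear response $\Phi_z$, for $z\in\mathbb C^\nu$, are defined by

$$
\Psi=e^{\Lambda_0t}\varphi_0+\int_{-\infty}^te^{L(t-t')}N[\Psi]\,dt',\qquad
\Phi_z=\sum_{j\ge1}z_je^{\Lambda_jt}\varphi_j+\int_{-\infty}^te^{L(t-t')}N'[\Psi]\Phi_z\,dt'.
$$

By Eq. (S2), both equations are contractions near $t=-\infty$. Let $t_*$ be the time at which the noiseless integration stops. For $t\le t_*+1$, we have $\|\Psi\|\le Ce^{\lambda_0t}$ and $\|\Phi_z\|\le C|z|e^{\lambda_1t}$. Both fields are analytic in time, as solutions of semilinear parabolic equations with analytic nonlinearity [15]. In particular, $\Psi(t_*)\ne0$.

Now define $T$ by $\sqrt\eta\,|a_0|e^{\lambda_0T}=1$. Move the time origin to $T$ and remove the phase of the leading mode. The other modes then have amplitudes $z_j$, and the remainder is at most $\zeta e^{\mu t}$, where

$$
|z_j|=\eta^{\theta/2}|a_j||a_0|^{\theta-1},\qquad
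\zeta=K\eta^{\bar\theta/2}|a_0|^{\bar\theta-1},\qquad \bar\theta=1-\mu/\lambda_0>\theta.
$$

We claim that, whenever $\Delta=|z|^2+\zeta+K^4\eta/|a_0|$ is below a fixed small constant,

$$
\|\psi-\Psi-\Phi_z\|\le C\Delta e^{\mu t}\qquad(t\le t_*+1). \tag{S5}
$$

To prove this, take $h=e^{\lambda_0t}+|z|e^{\lambda_1t}+\zeta e^{\mu t}$. We have $T\le CK$ and $h(-T)\le CK\sqrt\eta$. For $t<-T$, the field $\psi$ vanishes and the difference in Eq. (S5) is at most $C\zeta e^{\mu t}$.

For $t\ge-T$, subtract the linear remainder from this difference. Let $\mathcal D(t)$ be the running supremum of $e^{-\lambda_0t}$ times the norm of what is left. As long as $\mathcal D\le1$, Eq. (S2) and the Taylor estimate give

$$
\mathcal D(t)\le CI+C\int_{-T}^th^2\mathcal D\,dt',\qquad
I=e^{\lambda_0T}h(-T)^3+\int_{-T}^{t_*+1}e^{-\lambda_0t}\big(h^2\zeta e^{\mu t}+h|z|^2e^{2\lambda_1t}\big)dt.
$$

The first term of $I$ accounts for the integrals over $t<-T$ in $\Psi$ and $\Phi_z$. The integrand of the second is at most a constant times

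$$
\zeta e^{(\lambda_0+\mu)t}+|z|^2e^{2\lambda_1t}+|z|^3e^{(3\lambda_1-\lambda_0)t}+\zeta^3e^{(3\mu-\lambda_0)t}.
$$

The growing exponentials integrate to $O(\zeta+|z|^2)$. Any others contribute at most $CKe^{\lambda_0T}h(-T)^3\le CK^4\eta/|a_0|$. Thus $I\le C\Delta$. Since $\int h^2dt\le C$, Gronwall's inequality proves Eq. (S5).

The stopping time differs from $t_*$ by $O(|z|+\Delta)$. Expanding the integral that defines $J$ therefore gives

$$
J=J_*+Bz+O(\Delta),\qquad
Bz=A_z-\frac{\Psi(t_*)\Psi^\dagger(t_*)}{\|\Psi(t_*)\|_{L^2}^2}\operatorname{tr}A_z,\qquad
A_z=\int_{-\infty}^{t_*}(\Phi_z\Psi^\dagger+\Psi\Phi_z^\dagger)\,dt. \tag{S6}
$$

The real-linear map $B$ is analytic in $t_*$. As $t_*\to-\infty$,

$$
\langle\chi_1,(Bz)\chi_0\rangle\simeq\frac{z_1e^{(\Lambda_1+\Lambda_0^*)t_*}}{\Lambda_1+\Lambda_0^*}.
$$

Hence $B\neq0$ except at isolated values of $t_*$.

*Variance.* The variable $\eta^{-\theta/2}|z|$ has an $\eta$-independent distribution, with a finite second moment because $\theta>0$. Dominated convergence gives $\langle\min(|z|^4,1)\rangle=o(\eta^\theta)$. The other two terms of $\Delta$ contribute $O(K^2\eta^{\bar\theta})$ and $O(K^9\eta^2)$ to $\langle\min(\Delta^2,1)\rangle$, which is therefore $o(\eta^\theta)$.

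The shots excluded from Eq. (S6) thus have probability $o(\eta^\theta)$. On them, $J$ is bounded by its prescribed trace, and $|z|^2$ contributes $o(\eta^\theta)$ to the mean by uniform integrability. It follows that $J-J_*-Bz=o(\eta^{\theta/2})$ in mean square.

The variance of $Bz$ is at most $C\eta^\theta$. Given $a_0$, the vector $z$ is Gaussian with covariance at least $C^{-1}\eta^\theta|a_0|^{2\theta-2}$, which gives the matching lower bound. This proves the first law in Eq. (8).

*Distorted shots.* Put $\varepsilon=(\eta^{\theta/2}/d)^{1/(1-\theta)}$. The conditional density of $a_0$ given the other amplitudes is bounded, so $\mathbb P(|z|>d/C)=O(\varepsilon^2)$. The last two terms of $\Delta$ exceed any fixed constant with probabilities $O[(K^2\eta^{\bar\theta})^{1/(1-\bar\theta)}]$ and $O(K^8\eta^2)$. Both are $o(\varepsilon^2)$ when $\theta<2/3$. This gives the upper bound.

Conversely, the event $\varepsilon<|a_0|<2\varepsilon$ has probability $\asymp\varepsilon^2$. On it, $z/d$ is conditionally a nondegenerate Gaussian of order one. With conditional probability bounded below, $\|Bz\|_2\ge3d$ and $|z|\le Cd$. For small $d$, Eq. (S6) then gives $\|J-J_*\|_2>d$. This proves the second law.

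*Symmetric samples.* Suppose that $V$ and $n_0$ are even, that $\nu=1$, and that $\varphi_0$ is even and $\varphi_1$ is odd. For a pair of detector pixels $\mathcal A$ related by inversion, let

$$
g^{(1)}=\Big\langle\int_{\mathcal A}J(\mathbf r,-\mathbf r)\Big\rangle\Big/\Big\langle\int_{\mathcal A}J(\mathbf r,\mathbf r)\Big\rangle.
$$

The numerator of $1-g^{(1)}$ is $\tfrac12\langle\iint_{\mathcal A}|\psi(\mathbf r)-\psi(-\mathbf r)|^2\rangle$. By Eq. (S5), the difference of the two fields is $2\Phi_z+O(\Delta e^{\mu t})$. Parity makes $a_0$ and $a_1$ independent, so $z$ has a uniform phase, and $|a_0|^2$ is exponentially distributed. The error estimates above then give

$$
1-g^{(1)}\simeq\Gamma(\theta)\,\langle|a_1|^2\rangle\langle|a_0|^2\rangle^{\theta-1}\,
\frac{\int^{t_*}\!\!\int_{\mathcal A}\big(|\Phi_{z=1}|^2+|\Phi_{z=i}|^2\big)}{\int^{t_*}\!\!\int_{\mathcal A}|\Psi|^2}\;\eta^\theta.
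$$

### 6. Gain of the modulation instability

The uniform solution obeys $\dot\rho=(n-1)\rho$ and $\dot n=-\rho n$. Let the relative perturbations of $\psi$ and $n$ be $(u+iv)\cos\mathbf k\cdot\mathbf r$ and $\nu\cos\mathbf k\cdot\mathbf r$, with $k\ne0$. Writing $b=1+\beta\rho/k^2$, we have

$$
\dot u=-Dk^2u+k^2v+\tfrac12n\nu,\qquad
\dot v=-Dk^2v-k^2bu-\tfrac12\alpha n\nu,\qquad
\dot\nu=-2\rho u.
$$

Let $\bar\alpha=\sqrt{1+\alpha^2}$ and define

$$
\mathcal E=\rho\,(u^2+v^2/b)+\tfrac14\bar\alpha n\nu^2.
$$

The terms in $uv$ cancel in its derivative. Dropping the damping terms leaves

$$
\dot{\mathcal E}\le\dot\rho\,(u^2+v^2/b^2)+\rho n\nu\big[(1-\bar\alpha)u-\alpha v/b\big].
$$

Since $b\ge1$ and $(\bar\alpha-1)^2+\alpha^2=2\bar\alpha(\bar\alpha-1)$, the Cauchy–Schwarz inequality gives

$$
\dot{\mathcal E}\le\big[\max(\dot\rho/\rho,0)+2\kappa\sqrt{n\rho}\,\big]\mathcal E.
$$

Initially $\nu=0$ and $\mathcal E\le\rho|\epsilon|^2$. Therefore $\rho u^2\le\hat\rho\,|\epsilon|^2e^{2\kappa\Theta}$, where $\hat\rho$ is the running maximum of $\rho$. The modulation of the time-integrated image is at most

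$$
2\int\rho|u|\,dt\le2|\epsilon|e^{\kappa\Theta}\int\sqrt{\rho\hat\rho}\,dt.
$$

Before the peak, $\hat\rho=\rho$. The function $\ln\rho$ is concave because its second derivative is $\dot n<0$. Measuring time from the peak $\rho_m$, we thus have $\sqrt{\rho(t)\rho_m}\le\rho(t/2)$. Hence $\int\sqrt{\rho\hat\rho}\,dt\le2\int\rho\,dt$, which gives $\mathcal G=2e^{\kappa\Theta}$.

It remains to bound $\Theta$. Put $n=e^{2x}$. Along the complete pulse, $\rho=\rho_m-\sigma^2$, where $\sigma=\operatorname{sgn}(x)\,(e^{2x}-1-2x)^{1/2}$. Changing variables gives

$$
\Theta=2\int_{-\sqrt{\rho_m}}^{\sqrt{\rho_m}}\frac{f\,d\sigma}{\sqrt{\rho_m-\sigma^2}},\qquad
f=\frac{\sigma}{2\sinh x},\qquad
f^2=\frac12+\frac12\Big(\coth x-\frac{x}{\sinh^2x}\Big).
$$

The function $f$ increases with $x$, since $(f^2)'=(x\coth x-1)/\sinh^2x>0$, and it satisfies $f(x)^2+f(-x)^2=1$. The two values $x_\pm$ corresponding to $\pm|\sigma|$ obey $x_-\le-x_+$. Thus

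$$
f(x_+)+f(x_-)\le f(x_+)+f(-x_+)\le\sqrt2,
$$

and $\Theta\le\pi\sqrt2$. The same formula gives $\Theta\to\pi\sqrt2$ as $p\to1$ and $\Theta\to\pi$ as $p\to\infty$. This integral and its bound also occur in the theory of self-shrinking curves [16].

Finally, for $\beta=D=0$ and frozen coefficients, the growth rate $\varsigma$ solves

$$
\varsigma^3+(k^4+n\rho)\varsigma=\alpha k^2n\rho.
$$

Its maximum over $k$ occurs at $2k^2\varsigma=\alpha n\rho$. This gives $\varsigma=\kappa\sqrt{n\rho}$, as stated after Eq. (9).
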